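# A short proof of (2+ε)-approximate dynamic matching, with logarithmic worst-case update time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arar, Chechik, Cohen, Stein and Wajc showed that a $(2+\varepsilon)$-approximate maximum matching can be maintained in a fully dynamic graph with worst-case update time $O_\varepsilon(\log^3 n)$, against an oblivious adversary. We give a short, self-contained proof that also improves the bound to $O(\varepsilon^{-1}\log n)$. The algorithm is random greedy matching, cut into stages that are recomputed on a fixed timetable. The analysis consists of a geometric sum and a union bound. The new bound also implies their reduction theorem.

## 1. Introduction

A simple graph on $n\ge2$ fixed vertices starts empty and undergoes edge insertions and deletions. Let $G_t$ be the graph after update $t$, with $G_t$ empty for $t\le0$. Write $\mu(G)$ for the maximum matching size of $G$. As in [1], the adversary is *oblivious*: the updates do not depend on the algorithm's random bits. We use the word RAM with $\Theta(\log n)$-bit words and access to random words. Logarithms are binary.

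**Theorem 1.** *Let $0<\varepsilon\le1$ and $\gamma\ge1$. There is a randomized algorithm that maintains a matching $M_t$ of $G_t$ and spends $O(\gamma\varepsilon^{-1}\log n)$ time on every update. For every fixed update sequence and every $t$,*
$$\Pr\big[\mu(G_t)\le(2+\varepsilon)|M_t|\big]\ge1-n^{-\gamma}.$$

The time bound and the validity of the matching hold for all outcomes of the random bits. The matching is stored in linked lists, and its size and the mate of any vertex are available in constant time. Initialization takes $O(n\log n)$ time.

### The theorems of Arar et al. follow

The main result of [1, Theorem 1.4] is a $(2+O(\varepsilon))$-approximation, for $\varepsilon\le1/2$, with worst-case update time
$$O\big(\varepsilon^{-7}\log^3n+\varepsilon^{-2}\log n\cdot\max\{\varepsilon^{-3}\log n,(3/\varepsilon)^{21}\}\big).$$
Theorem 1, with constant $\gamma$, improves this in both $n$ and $\varepsilon$.

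That result is derived from a reduction [1, Theorem 1.2]. The reduction assumes an algorithm for "$(c,d)$-approximately-maximal" fractional matching with update time $T$ and at most $C$ weight changes per update, where $d\ge9c\,\varepsilon^{-2}\log n$. It concludes that there is a $(2c+O(\varepsilon))$-approximate integral algorithm with update time $T+O(Cd/\varepsilon^2)$, which is worst-case if $T$ and $C$ are.

Here $c\ge1$, as is implicit throughout [1]. Also $C\ge1$, since the first inserted edge must receive positive weight. Hence
$$2+\varepsilon\le2c+\varepsilon\qquad\text{and}\qquad \varepsilon^{-1}\log n\le Cd/\varepsilon^2 .$$
So Theorem 1 gives the conclusion of the reduction theorem without calling the fractional algorithm.

### Previous proofs

The following results give approximation $2+\varepsilon$ or better with polylogarithmic worst-case update time, in some cases with high probability.

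| Source | Update time | Main ingredients |
|---|---|---|
| Arar et al. [1] | $O_\varepsilon(\log^3n)$ | The fractional algorithm of [6], sampled kernels, Vizing's theorem, the $(1+\varepsilon)$-approximation of [10] |
| Charikar and Solomon [9] | $O_\varepsilon(\log^7n)$ | Vertex levels as in [3], maintained by interacting schedulers |
| Bernstein, Forster and Henzinger [5] (maximal matching) | $O(\log^5n)$ | A modification of [3] with an expected bound for each update, then a general deamortization theorem |
| Behnezhad et al. [4] (maximal matching) | $O(\log^2\Delta\log^4n)$, for maximum degree $\Delta$ | Exact maintenance of random-order greedy matching, then [5] |
| Wajc [19] (adaptive adversary) | $\mathrm{poly}(\log n,1/\varepsilon)$ | [6], dynamic edge colouring, negative association |
| Kiss [12] (deterministic) | $O_\varepsilon(\log^7n)$ | Batch-dynamic fractional matching and rounding, deamortization, [10] |

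Faster *amortized* algorithms are known [8, 16]. For vertex cover, Solomon, Uzrad and Zhang [18] obtain approximation $2+\varepsilon$ in worst-case time $O(\varepsilon^{-2}\log n)$. I know of no earlier $O_\varepsilon(\log n)$ worst-case bound for integral matching.

### What is new and what is borrowed

The proof below uses no fractional matching, sparsifier, edge colouring, augmenting path or potential function. It invokes no theorem from the literature.

Several of its ideas are known.

- An oblivious adversary is slow to delete an edge chosen at random from a large pool. This principle underlies Baswana, Gupta and Sen [3].
- Abboud et al. [2] split a random greedy process into levels and tolerate a small fraction of deleted choices, in an amortized algorithm for set cover. Similar pools appear in submodular maximization [11, 13].
- Background rebuilding is classical [15], and [7, 18] run one rebuild per level.
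- Lemma 4 is a bounded neighbour scan in the spirit of [10, 14].

The new step is to arrange the levels as a pipeline with a timetable fixed in advance. Each stage is a static computation on a slightly outdated graph. No stage is ever aborted or repaired, and no rebuild is triggered by a random event. This makes both the time bound and the probability estimate direct. We do not recover the additional guarantees of [4, 5, 12, 19], namely exact maximality, determinism, or robustness to adaptive adversaries.

## 2. The pipeline

Treat each insertion as creating a new edge, even if the same two vertices were joined before. Write $V(N)$ for the set of endpoints of an edge set $N$, and $|H|$ for the number of edges of a graph $H$. We may assume $\varepsilon\ge1/n$, because $\mu\le(2+1/n)|M|$ already forces $\mu\le2|M|$. Set
$$k=\lceil100/\varepsilon\rceil,\qquad L=\lceil2\log n\rceil,\qquad \theta_i=k(2^i-1).$$
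Thus $\theta_0=0$ and $\theta_L\ge\binom n2$.

For each *level* $i\in\{0,\dots,L\}$ and each multiple $s$ of $2^i$, there is a *job* $(i,s)$. Its work is spread over the $2^i$ updates $s,\dots,s+2^i-1$. Each level therefore runs one job at a time.

The *parent* of $(i,s)$ is the last job of level $\min(i+1,L)$ scheduled to end before update $s$. Let $s'$ be the parent's start time. Then $s-s'$ is $2\cdot2^i$ or $3\cdot2^i$ if $i<L$, and is $2^L$ if $i=L$. In all cases,
$$s-s'\le3\cdot2^i.\tag{1}$$

Each job outputs an edge set $N$ and a graph $H$. Jobs with $s\le0$ are not run, and their outputs have no edges. The other jobs do the following, each with its own independent random bits.

> **Job $(i,s)$.** Let $(N',H')$ be the parent's output.
>
> 1. Set $N\leftarrow N'$ and $H\leftarrow G_s-V(N')$.
> 2. While $|H|>\theta_i$: *pick* a random edge of $H$, add it to $N$, and remove its two endpoints from $H$.
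> 3. Output $(N,H)$.

To pick an edge in constant time, we reduce a fresh random $L$-bit integer modulo $|H|$ and use it as an index. Since $|H|\le2^L$, each edge is picked with probability at most $2/|H|$.

By induction, the edges of every output set $N$ are vertex-disjoint, and
$$H=G_s-V(N),\qquad |H|\le\theta_i.\tag{2}$$
Jobs of level $L$ never pick an edge, so they output $(\emptyset,G_s)$.

The *chain* of a job consists of the job, its parent, and so on, up to the first job of level $L$. A job's set $N$ is the union of the picks made along its chain.

Job $(0,t)$ runs entirely within update $t$. Let $N_t$ be its set $N$. Since $\theta_0=0$, equation (2) shows that $V(N_t)$ meets every edge of $G_t$. Therefore
$$\mu(G_t)\le2|N_t|.\tag{3}$$

Some edges of $N_t$ may have been deleted by time $t$. Call these *dead*. The remaining edges of $N_t$ form a matching of $G_t$.

## 3. Few picks are dead

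Fix the update sequence and a time $t$. List $N_t$ as $f_1,\dots,f_r$, in the order in which the edges were picked. The length $r$ is random.

**Lemma 2.** *For every integer $q\ge1$, the probability that at least $\varepsilon q/3$ of the edges $f_1,\dots,f_{\min(q,r)}$ are dead is at most $2^{-\varepsilon q/3}$.*

*Proof.* The chain of $(0,t)$ consists of jobs $(i,s_i)$ for $0\le i\le L$, with $s_0=t$. The times $s_i$ are not random. Summing (1) gives
$$t-s_i\le3(1+2+\dots+2^{i-1})=3\theta_i/k.$$

Let $A_j$ be the event that $f_j$ exists and is dead. Condition on the random integers used for the chain's picks before the $j$th. They determine whether there is a $j$th pick. If there is, they also determine its level $i$ and the graph $H$ from which it is drawn.

This graph is a subgraph of $G_{s_i}$ with more than $\theta_i$ edges. At most $t-s_i$ of those edges are deleted by time $t$. Which ones are deleted does not depend on the pick, since the update sequence is fixed. So the conditional probability of $A_j$ is at most
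$$\frac{2(t-s_i)}{|H|}\le\frac6k.$$

The conditioning also determines $A_1,\dots,A_{j-1}$. Hence any $a$ specified events $A_j$ all occur with probability at most $(6/k)^a$. Take $a=\lceil\varepsilon q/3\rceil$. By a union bound, the probability that at least $a$ of $A_1,\dots,A_q$ occur is at most
$$\binom qa\Big(\frac6k\Big)^a\le\Big(\frac{6\mathrm e\,q}{ak}\Big)^a\le\Big(\frac{18\mathrm e}{\varepsilon k}\Big)^a\le2^{-a}.\qquad\blacksquare$$

## 4. Running time

A job of level $i$ handles $O(k2^i)$ edges and has $2^i$ updates in which to do so. Each level should therefore cost $O(k)$ per update. We check the details.

**Lemma 3.** *The pipeline can be run, and the matching $N_t\cap E(G_t)$ maintained, in $O(k\log n)$ worst-case time per update.*

*Proof.* **Edges.** Each inserted edge gets a record, which is appended to a log. When the edge is deleted, we find its record in a balanced search tree and stamp it with the deletion time. This takes $O(\log n)$ time per update. Only times less than $2^{L+2}$ apart will be compared, so times can be stored modulo $2^{L+3}$.

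**Stored jobs.** A job does not copy $N'$. It stores its own picks, its graph $H$, and a pointer to its parent. We keep job $(i,s)$ during the updates $t$ with $s\le t<s+3\cdot2^i$. Three storage *slots* per level, used in rotation, therefore suffice.

If $i<L$, then (1) gives $s'+3\cdot2^{i+1}\ge s+3\cdot2^i$. So whenever a job is kept, its whole chain is kept. The parent of a level-$L$ job is also kept while that job runs.

**Testing whether $v\in V(N')$.** Each vertex has one bit per slot, recording whether a pick stored in that slot covers it. Each job has a mask marking the slots of its chain. Below level $L$, this is the parent's mask with one more bit set. Jobs with $s\le0$ can use the zero mask.

There are $3(L+1)$ slots, so these bit strings occupy $O(1)$ words. The test is a bitwise AND of the string of $v$ with the parent's mask, and takes constant time.

**One job.** Job $(i,s)$ begins by erasing the picks of its slot's previous occupant, together with their bits.

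By (2), every edge of $G_s-V(N')$ either belongs to $H'$ or was inserted during updates $s'+1,\dots,s$. By (1) and (2), there are at most
$$\theta_{i+1}+3\cdot2^i=O(k2^i)$$
such candidates. Step 1 scans them and retains those that avoid $V(N')$ and were not deleted by time $s$. Each test takes constant time, and updates after time $s$ do not affect its answer.

For Step 2, store the edges of $H$ in an array and in doubly linked incidence lists. An edge is removed in constant time, by unlinking it and swapping it with the last array entry. Each edge is removed at most once, so Step 2 takes $O(k2^i)$ time. The heads of the incidence lists lie in a vertex-indexed array belonging to the level, and the job finishes by resetting the entries it touched.

In particular, every level-$i$ job makes $O(k2^i)$ picks, which also bounds the cost of the initial erasure. The whole job thus consists of $O(k2^i)$ constant-time operations. Performing $O(k)$ of them per update completes it on schedule. All levels together cost $O(kL)$ per update.

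**The matching.** Each slot also has an array giving its pick at each vertex, and a doubly linked list of its undeleted picks, with a counter. When an edge is deleted, we look up one endpoint in every slot and unlink the edge wherever it occurs. This takes $O(L)$ time.

The matching $N_t\cap E(G_t)$ is the disjoint union of the lists along the chain of $(0,t)$. We collect pointers to the nonempty lists and add up their sizes in $O(L)$ time. For a mate query at $v$, the AND with the mask of $(0,t)$ identifies the only slot that needs to be consulted. ∎

## 5. Small matchings

Lemma 2 gives high probability once $|N_t|$ is at least of order $\varepsilon^{-1}\log n$. Smaller matchings can be handled deterministically.

**Lemma 4.** *For every integer $D\ge1$, one can maintain, in $O(D)$ worst-case time per update, a matching $S$ that is maximal or has at least $D$ edges.*

*Proof.* Keep doubly linked adjacency lists, accessible from the edge records. Call a vertex *free* if it is unmatched in $S$. Call it *heavy* if its degree is at least $2D$, and *light* otherwise. Keep a list $Q$ of the free heavy vertices. This costs constant time per change to the graph or to $S$.

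To *try* a vertex $x$, do nothing if it is matched. Otherwise inspect $\min(\deg x,2D)$ of its neighbours, and match $x$ to a free one if one is found. On an update to the edge $uv$:

1. If $uv$ was deleted and belongs to $S$, remove it from $S$.
2. Try $u$ and then $v$.
3. While $|S|<D$ and $Q\ne\emptyset$, try a vertex of $Q$.

Every try in Step 3 succeeds, because fewer than $2D$ vertices are matched. If $|S|\ge D$ held before the update, Step 3 makes at most one try. Otherwise $Q$ was empty before the update, and only $u$ and $v$ can have entered it, so Step 3 makes at most two tries. The update takes $O(D)$ time.

We claim that after each update no edge has two free light endpoints. Such an edge cannot contain $u$ or $v$, since Step 2 would have inspected all neighbours of that endpoint and matched it. But an edge avoiding $u$ and $v$ would have had two free light endpoints before the update as well. The claim follows by induction.

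If $|S|<D$ after the update, then $Q$ is empty, so every free vertex is light. By the claim, $S$ is maximal. ∎

## 6. Proof of Theorem 1

Run the pipeline alongside the algorithm of Lemma 4, with
$$D=\lceil6(\gamma+1)\varepsilon^{-1}\log n\rceil.$$
After update $t$, point the output to
$$M_t=\begin{cases}S&\text{if }|S|<D,\\ N_t\cap E(G_t)&\text{otherwise.}\end{cases}$$
This is always a matching of $G_t$. By Lemmas 3 and 4, every update takes $O(k\log n+D)=O(\gamma\varepsilon^{-1}\log n)$ time.

Fix $t$. By Lemma 2 and a union bound, with probability at least
$$1-n\,2^{-\varepsilon D/6}\ge1-n^{-\gamma},$$
the event in that lemma occurs for no integer $q$ with $D/2\le q\le n/2$. Assume this is the case.

If $|S|<D$, then $S$ is maximal, so $\mu(G_t)\le2|M_t|$.

Otherwise, (3) gives $2|N_t|\ge\mu(G_t)\ge|S|\ge D$. So $q=|N_t|$ lies in the range above, and fewer than $\varepsilon|N_t|/3$ edges of $N_t$ are dead. Using (3) again,
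$$|M_t|\ge\Big(1-\frac\varepsilon3\Big)|N_t|\ge\Big(1-\frac\varepsilon3\Big)\frac{\mu(G_t)}2\ge\frac{\mu(G_t)}{2+\varepsilon}.$$
The last step holds because $(2+\varepsilon)(1-\varepsilon/3)=2+\varepsilon(1-\varepsilon)/3\ge2$. ∎

**Remark.** Consecutive outputs may differ in many edges, because the algorithm switches between stored lists. The same holds for the subroutine [10] that produces the output in [1], and neither Theorem 1 nor the theorems of [1] bound the number of changes. Solomon and Solomon [17] give a general method for obtaining such bounds.
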